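\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sch}{\mathbf S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\IA}{IA}

\begin{document}

\title[Kernels and cokernels of Johnson morphisms]
{Kernels and cokernels of Johnson morphisms\\ beyond the stable range}
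\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro and Massuyeau embedded the associated graded of the Johnson
filtration induced by an extended N-series into an algebra of derivations.
For the lower central series of a free group of rank $n$, the cokernel is
known in degrees up to $n-2$. We compute it rationally in degrees up to about
$\sqrt2\,n^{3/2}$, and we prove the Andreadakis equality up to finite index
in a range of the same size. For a once-bordered surface of genus $g\ge11$,
we show that the Johnson morphism of the Torelli Lie algebra is injective in
degrees $3\le k\le 4g-5$; the previous bound was $g/3$. We also compute the
integral stable cokernel for the extended N-series defined by the normal
closure of a free factor.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Andreadakis, Johnson and Morita, automorphisms of free
groups and of surfaces have been studied through the derivations that they
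induce on graded Lie algebras. Habiro and Massuyeau \cite{HM} gave a general
form of this construction, together with a criterion for its injectivity.
In this paper we sharpen their theorem in three of its basic instances, by
computing kernels and cokernels. We refer to \cite{Kuno} for a recent survey
of the subject.

\subsection{The Johnson morphism}

An \emph{extended N-series} is a chain of groups $K_0\ge K_1\ge\cdots$ with
$[K_i,K_j]\le K_{i+j}$ for $i,j\ge0$. Its graded quotients form an extended
graded Lie algebra $\bar K_\bullet$, that is, a graded Lie ring $\bar K_+$
with an action of the group $\bar K_0$. The main theorem of
\cite[Theorem 6.4]{HM} attaches to an action of another extended N-series
$G_*$ on $K_*$ a morphism of extended graded Lie algebras
\[
 \bar\tau_\bullet:\bar G_\bullet\longrightarrow\Der_\bullet(\bar K_\bullet),
\]
induced by $g\mapsto(x\mapsto g(x)x^{-1})$. It also says that
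$\bar\tau_\bullet$ is injective exactly when $G_*$ is the \emph{Johnson
filtration}, the largest series of $G_0$ acting on $K_*$.

Two questions remain. For the Johnson filtration, what is the cokernel of
$\bar\tau_k$? For the lower central series $\Gamma_+G_1$, what is the kernel?

\subsection{The lower central series of a free group}

Let $K_0=K_1$ be free of rank $n$, with abelianization $H$, and let
$K_k=\Gamma_kK_1$. Let $G_*$ be the Johnson filtration of $\Aut(K_0)$, so
that $G_1=\IA_n$. The trace map $\Tr$, recalled in Section~\ref{sec:pairs},
sends $\Der_k(\Lie(H))$ to the group $C_k=(H^{\otimes k})_{\Z/k}$ of cyclic
words. Satoh \cite{Satoh} and Darn\'e \cite{Darne} proved that it identifies
the cokernel of $\bar\tau_k$ with $C_k$ for $2\le k\le n-2$. Massuyeau and
Sakasai \cite{MS} obtained the rational statement in the same range.

Let $\mu(x)$ be the least positive integer $m$ with $m(m+1)/2\ge x$, and set
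\begin{equation}\label{eq:nu}
 \nu(n,d)=\mu(n-2d)\,(n-d)-d .
\end{equation}
For fixed $d$ we have $\nu(n,d)\sim\sqrt2\,n^{3/2}$. Our main result is the
following.

\begin{theorem}\label{thm:free}
\textup{(1)} If $n\ge5$ and $2\le k<\nu(n,1)$, then the sequence
\[
 0\longrightarrow \bar G_k\otimes\Q
 \overset{\bar\tau_k}{\longrightarrow}\Der_k(\Lie(H))\otimes\Q
 \overset{\Tr}{\longrightarrow}C_k\otimes\Q\longrightarrow0
\]
is exact, and the image of $\Gamma_k\IA_n$ has finite index in $\bar G_k$.

\textup{(2)} If $n\ge8$ and $1\le k<\nu(n,2)$, then the map
\[
 (\Gamma_k\IA_n/\Gamma_{k+1}\IA_n)\otimes\Q\longrightarrow\bar G_k\otimes\Q
\]
is an isomorphism, and $\Gamma_{k+1}\IA_n$ has finite index in $G_{k+1}$.
\end{theorem}

The largest degrees covered are as follows.
\[
\begin{array}{l|rrrr}
 n&5&10&20&100\\ \hline
 \text{Satoh, Darn\'e, Massuyeau--Sakasai}&3&8&18&98\\
 \text{Theorem \ref{thm:free}\,(1)}&6&34&112&1384\\
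 \text{Theorem \ref{thm:free}\,(2)}&&21&105&1369
\end{array}
\]
For $k<n/3$, part (2) can be deduced from a theorem of Dotsenko \cite{Dot},
which is an ingredient of our proof. To our knowledge, no range growing faster
than linearly in $n$ was known for either part. Some restriction is needed in
(2): Bartholdi \cite{Bar} showed that $\Gamma_5\IA_3$ has infinite index
in~$G_5$.

\subsection{The mapping class group}

Let $\mathcal I$ be the Torelli group of a compact oriented surface $\Sigma$
of genus $g$ with one boundary component.

\begin{theorem}\label{thm:mcg}
If $g\ge11$ and $3\le k\le4g-5$, then the Johnson homomorphism
\[
 (\Gamma_k\mathcal I/\Gamma_{k+1}\mathcal I)\otimes\Q\longrightarrow
 \Der_k\big(\Lie(H_1(\Sigma;\Q))\big)
\]
is injective.
\end{theorem}

Kupers and Randal-Williams \cite{KRW} showed that the kernel is stably a
trivial representation of the symplectic group. Naef and Willwacher \cite{NW},
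building on \cite{FNW}, proved injectivity for $3\le k\le g/3$. We use their
theorem, but only for $g$ arbitrarily large with respect to $k$.

\subsection{Extended N-series associated with free factors}
\label{sec:intro-pairs}

Let $K_0$ be the free group on $x_1,\dots,x_n,y_1,\dots,y_q$, let $K_1$ be the
normal closure of $x_1,\dots,x_n$, and let $K_k=\Gamma_kK_1$ for $k\ge1$. We
identify $\bar K_0$ with $Q=\langle y_1,\dots,y_q\rangle$. Let $G_*$ be the
Johnson filtration of $\Aut(K_*)$. This group is the ``fake handlebody group''
of \cite[\S10.1]{HM}, which is studied further in \cite{HM2}. Let now $C_k$ be
the free abelian group on the cyclic words
\[
 |x_{i_1}a_1\,x_{i_2}a_2\cdots x_{i_k}a_k|\qquad(a_1,\dots,a_k\in Q).
\]
Set $C'_k=C_k$ for $k\ge2$, and $C'_1=C_1/\langle|x_1|,\dots,|x_n|\rangle$.

\begin{theorem}\label{thm:pairs}
For every $q\ge0$ and $1\le k\le n-2$, there is an exact sequence
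\[
 0\longrightarrow\bar G_k\overset{\bar\tau_k}{\longrightarrow}
 \Der_k(\bar K_\bullet)\longrightarrow C'_k\longrightarrow0 .
\]
\end{theorem}

The case $q=0$ is the theorem of Satoh and Darn\'e, and our proof adapts their
methods. For $q\ge1$ the cokernel is free abelian of infinite rank, already in
degree $1$.

\subsection{Derived specialization}

Theorems \ref{thm:free} and \ref{thm:mcg} share one proof. The relevant Lie
algebra has a version in infinite rank, and this version is Koszul. We return
to finite rank by the specialization functor of Sam and Snowden \cite{SS},
which is only left exact. The homology created by specialization is governed
by the derived functors on the diagonal homology, and the latter lies in an
exterior power of the space of generators. We show that the Young diagrams on
which the relevant derived functors can be non-zero do not occur in this
exterior power until the degree is large.

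The derived functors are known thanks to Sam, Snowden and Weyman \cite{SSW}.
Their computation has been applied to a different problem, homological
stability with twisted coefficients, in \cite{MPPR}. We do not claim that our
ranges are optimal, and the method gives no information on torsion.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} reviews stable representation theory.
Section~\ref{sec:vanishing} contains the two vanishing results on which the
paper rests, and Section~\ref{sec:koszul} relates them to Lie algebra homology.
In Section~\ref{sec:pairs} we study the trace map and prove
Theorem~\ref{thm:pairs}. Theorems \ref{thm:free} and \ref{thm:mcg} are proved
in Sections \ref{sec:free} and \ref{sec:mcg}.

\section{Preliminaries in stable representation theory}\label{sec:prelim}

We collect here the results of \cite[\S\S3--4]{SS} that we need. The ground
field is $\CC$. For a partition $\alpha$, we write $|\alpha|$ for its size,
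$\alpha^\dagger$ for its transpose and $\Sch_\alpha$ for its Schur functor. We
set
\[
 c_m(\alpha)=\alpha^\dagger_1+\dots+\alpha^\dagger_m ,
\]
the number of boxes in the first $m$ columns of $\alpha$.

\subsection{The stable categories}

Let $V=\bigcup_n\CC^n$, with restricted dual $V_*$. The category $\Rep(\GL)$
consists of the subquotients of finite sums of the $\GL_\infty$-modules
$V^{\otimes a}\otimes V_*^{\otimes b}$. Its simple objects $V_{\alpha,\beta}$
are indexed by pairs of partitions. Every composition factor
$V_{\alpha,\beta}$ of $\Sch_{\alpha'}V\otimes\Sch_{\beta'}V_*$ satisfies
\begin{equation}\label{eq:factors}
 \alpha\subset\alpha',\qquad\beta\subset\beta',\qquad
 |\alpha'|-|\alpha|=|\beta'|-|\beta| .
\end{equation}
The category $\Rep(\Sp)$ is defined likewise from the tensor powers of the
symplectic space $V=\bigcup_g\CC^{2g}$. Its simple objects $V_\alpha$ are
indexed by partitions, and every composition factor $V_\alpha$ of
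$\Sch_{\alpha'}V$ satisfies $\alpha\subset\alpha'$.

Both are abelian tensor categories with enough injectives, whose objects have
finite length. The injective objects are the direct summands of finite sums of
the above tensor powers.

\subsection{Specialization}

There are left exact symmetric monoidal functors
\[
 \Phi_n:\Rep(\GL)\longrightarrow\Rep(\GL_n),\qquad
 \Phi_g:\Rep(\Sp)\longrightarrow\Rep(\Sp_{2g}),
\]
which send $V$ to the standard representation and preserve the pairings. By
\cite[\S3.4, \S4.4]{SS}, their derived functors on simple objects are given by
the following modification rules. We use the Weyl group form of these rules
\cite[\S5.4, \S3.4]{SSW}.

\smallskip\noindent
\textbf{(GL)} Given $\alpha,\beta$, define a sequence $(z_p)_{p\in\Z}$ by
\[
 z_p=\alpha^\dagger_p-p\quad(p\ge1),\qquad
 z_p=n-\beta^\dagger_{1-p}-p\quad(p\le0).
\]
If two terms are equal, then $R^i\Phi_nV_{\alpha,\beta}=0$ for all $i$.
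Otherwise, a finitely supported permutation of $\Z$ rearranges the sequence
into a strictly decreasing one, which we write as $(b_p-p)_{p\in\Z}$. The
sequence $(b_p)$ decreases weakly from $n$ to $0$. In this case
$R^i\Phi_nV_{\alpha,\beta}$ is irreducible if $i$ is the number of inversions
of the permutation, and is zero for all other $i$.

\smallskip\noindent
\textbf{(Sp)} Given $\alpha$, set $u_p=\alpha^\dagger_p-g-p$ for $p\ge1$.
Unless the $|u_p|$ are non-zero and pairwise distinct, we have
$R^i\Phi_gV_\alpha=0$ for all $i$. Otherwise, their increasing rearrangement
has the form $(g+p-\lambda^\dagger_p)_{p\ge1}$ for a partition $\lambda$ with
at most $g$ rows. In this case $R^i\Phi_gV_\alpha$ is irreducible of highest
weight $\lambda$ for
\[
 i=\#\{(p,p')\mid p\le p',\ u_p+u_{p'}>0\},
\]
and is zero for all other $i$.

\smallskip
Let $\Phi$ be $\Phi_n$ or $\Phi_g$. We call an object $M$ \emph{acyclic} if
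$R^i\Phi M=0$ for all $i>0$. We shall use two consequences of the above.

First, a tensor product of injective resolutions is an injective resolution.
By the K\"unneth formula, tensor products of acyclic objects are therefore
acyclic, and so are their direct summands.

Second, a given simple object is acyclic with non-zero specialization once the
rank is large. Hence, for a given bounded complex and all large ranks, $\Phi$
commutes with its homology and detects whether that homology vanishes.

\section{Derived specialization of exterior powers}\label{sec:vanishing}

In this section we consider the $k$th exterior power of $V_*\otimes\Lambda^2V$
or of $\Lambda^3V$. We show that derived functors of order close to $k$, or
larger, vanish on all its composition factors unless $k$ is large.

\subsection{The general linear case}

\begin{lemma}\label{lem:plethysm-gl}
Let $|\beta'|=k$, and suppose that $\Sch_{\alpha'}$ occurs in the composite
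functor $\Sch_{\beta'^\dagger}\circ\Lambda^2$. Then, for $m\ge1$ and
$M=m(m+1)/2$, we have
\[
 c_m(\alpha')\le k+c_M(\beta').
\]
\end{lemma}

\begin{proof}
Since $\Lambda^2$ has even degree, $\Sch_{\alpha'^\dagger}$ occurs in
$\Sch_{\beta'^\dagger}\circ\operatorname{Sym}^2$; see
\cite[I.8, Example 1]{Mac}. Take a vector space $U$ of large dimension, with
weights $\varepsilon_1,\varepsilon_2,\dots$. Then $\alpha'^\dagger$ is a weight
of $\Sch_{\beta'^\dagger}(\operatorname{Sym}^2U)$. Thus
\[
 \alpha'^\dagger=\sum_{a\le b}w_{ab}(\varepsilon_a+\varepsilon_b),
\]
where $(w_{ab})$ is a weight of the irreducible
$\GL(\operatorname{Sym}^2U)$-module of highest weight $\beta'^\dagger$. The
$w_{ab}$ are non-negative with sum $k$, and any $M$ of them have sum at most
$c_M(\beta')$. Therefore
\[
 c_m(\alpha')\le k+\sum_{a\le b\le m}w_{ab}\le k+c_M(\beta').\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gl}
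Let $d\ge0$ and $n\ge3d+2$. Let $V_{\alpha,\beta}$ be a composition factor of
$\Lambda^k(V_*\otimes\Lambda^2V)$. If $R^i\Phi_nV_{\alpha,\beta}\ne0$ for some
$i\ge\max(1,k-d)$, then $k\ge\nu(n,d)$.
\end{proposition}

\begin{proof}
We use the notation of (GL). Both $(z_p)_{p\le0}$ and $(z_p)_{p\ge1}$ are
strictly decreasing. Hence the numbers
\[
 \kappa_p=\#\{r\le0\mid z_r<z_p\}\qquad(p\ge1)
\]
form a partition $\kappa$ of $i$. For $p\ge1$, the rearrangement moves $z_p$ to
the position $p-\kappa_p$, and $z_{1-p}$ to the position
$1-p+\kappa^\dagger_p$. This means that
\begin{equation}\label{eq:columns}
 \alpha^\dagger_p=\kappa_p+b_{p-\kappa_p},\qquad
 \beta^\dagger_p=\kappa^\dagger_p+\big(n-b_{1-p+\kappa^\dagger_p}\big).
\end{equation}
Set $m=\kappa^\dagger_1\ge1$, $M=m(m+1)/2$ and $e=|\beta|-i$. By
\eqref{eq:columns}, $e$ is the sum over $p\ge1$ of the non-negative integers
$n-b_{1-p+\kappa^\dagger_p}$. The term $p=1$ gives $b_m\ge n-e$, so that
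$b_p\ge n-e$ for all $p\le m$. It follows from \eqref{eq:columns} that
\begin{equation}\label{eq:two}
 c_m(\alpha)\ge i+m(n-e),\qquad c_M(\beta)\le Mm+e .
\end{equation}

By the Cauchy formula,
\[
 \Lambda^k(V_*\otimes\Lambda^2V)=\bigoplus_{|\beta'|=k}
 \Sch_{\beta'}V_*\otimes\Sch_{\beta'^\dagger}(\Lambda^2V).
\]
So there are partitions $\alpha',\beta'$ as in Lemma~\ref{lem:plethysm-gl}
which satisfy \eqref{eq:factors}. Write $|\alpha|=2k-s$ and $|\beta|=k-s$, with
$s\ge0$. Then $i=k-s-e$, whence $s+e\le d$. The lemma and \eqref{eq:two} give
\[
 k-d+m(n-d)\le c_m(\alpha)\le c_m(\alpha')\le k+c_M(\beta)+s\le k+Mm+d .
\]
Thus $n-d\le M+2d/m$. If $m=1$, this says $n\le3d+1$, which is excluded. Hence
$m\ge2$ and $M\ge n-2d$, that is, $m\ge\mu(n-2d)$. Finally,
\[
 2k-s=|\alpha|\ge c_m(\alpha)\ge k-s-e+m(n-e).
\]
We conclude that $k\ge m(n-e)-e\ge m(n-d)-d\ge\nu(n,d)$.
\end{proof}

\subsection{The symplectic case}

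Since $\Lambda^3$ has odd degree, the proof of Lemma~\ref{lem:plethysm-gl} does
not carry over. We bound the first hook instead.

\begin{lemma}\label{lem:plethysm-sp}
If $\Sch_\gamma$ occurs in $\Lambda^k\circ\Lambda^3$ with $k\ge1$, then
$2\gamma_1+\gamma^\dagger_1\le3k+2$.
\end{lemma}

\begin{proof}
We evaluate the functors on a super vector space $U$ with even basis vectors
$e_1,\dots,e_{3k}$ and one odd basis vector $o$, ordered by
$e_1<o<e_2<e_3<\cdots$. The weights of $\Sch_\gamma U$ are the contents of the
super semistandard tableaux of shape $\gamma$ \cite{BR}. In such a tableau the
entries increase weakly along rows and columns, no even letter is repeated in
a column, and no odd letter is repeated in a row.

Fill the first row with $e_1$, the rest of the first column with $o$, and the
rest of the $p$th row with $e_p$ for $p\ge2$. We obtain a weight of
$\Lambda^k(\Lambda^3U)$ in which $e_1$ occurs $\gamma_1$ times, and the $e_p$
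with $p\ge2$ occur $3k-\gamma_1-\gamma^\dagger_1+1$ times in total.

A basis monomial of $\Lambda^3U$ contains $e_1$ at most once. If it contains
$e_1$, then either it contains some $e_p$ with $p\ge2$, or it equals $e_1o^2$.
The latter is even, so it occurs at most once in a basis monomial of
$\Lambda^k(\Lambda^3U)$. Hence
$\gamma_1\le1+(3k-\gamma_1-\gamma^\dagger_1+1)$.
\end{proof}

\begin{proposition}\label{prop:sp}
Let $d\ge0$ and $g\ge3d+5$. Let $V_\alpha$ be a composition factor of
$\Lambda^k(\Lambda^3V)$. If $R^i\Phi_gV_\alpha\ne0$ for some
$i\ge\max(1,k-d)$, then $k\ge4g-2d$.
\end{proposition}

\begin{proof}
We use the notation of (Sp). Let $u_1>\dots>u_r$ be the positive terms of the
strictly decreasing sequence $(u_p)$. We have $r\ge1$ because $i\ge1$. For
$p\le r$, let $j_p$ be the number of terms of absolute value at most $u_p$, and
set $\ell_p=\lambda^\dagger_{j_p}$. Then
\[
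 j_1>\dots>j_r\ge1,\qquad 0\le\ell_1\le\dots\le\ell_r\le g,\qquad
 u_p=g+j_p-\ell_p .
\]
The terms counted by $j_p$ are the $u_{p'}$ with $p'\ge p$ and $u_p+u_{p'}>0$.
Moreover, $(\lambda^\dagger_p-g-p)_p$ is obtained from $(u_p)_p$ by negating
the positive terms and reordering. Hence
\begin{equation}\label{eq:size}
 i=j_1+\dots+j_r,\qquad
 |\alpha|=|\lambda|+2i+2\sum_{p=1}^r(g-\ell_p).
\end{equation}

Set $m=j_1$. The $m$ terms of smallest absolute value are $u_1,\dots,u_m$. Thus
$u_m>-u_1\ge-g-m$, which means $\alpha^\dagger_m>0$. Therefore
\[
 \alpha_1\ge m,\qquad \alpha^\dagger_1=u_1+g+1\ge g+m+1 .
\]
Since $\alpha$ is contained in a partition $\gamma$ as in
Lemma~\ref{lem:plethysm-sp}, we obtain
\[
 3m+g+1\le3k+2\le3i+3d+2 .
\]
As $g\ge3d+5$, this forces $j_2+\dots+j_r=i-m\ge2$. Hence $r\ge2$, $j_2\ge2$
and $m\ge3$.

The first $m$ columns of $\lambda$ give $|\lambda|\ge j_2\ell_2+(m-j_2)\ell_1$.
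Inserting this, $|\alpha|\le3k$ and $i\ge k-d$ in \eqref{eq:size}, we find
\[
 k+2d\ \ge\ 4g+(j_2-2)\ell_2+(m-j_2-2)\ell_1\ \ge\ 4g+(m-4)\ell_1 .
\]
This proves the claim if $m\ge4$. If $m=3$, then $i\le6$, and we get
$3g\le k+2d\le6+3d$, contrary to the assumption on $g$.
\end{proof}

\section{Specialization of Koszul Lie algebras}\label{sec:koszul}

We now convert such vanishing results into statements on Lie algebra homology.
Let $\fg=\bigoplus_{k\ge1}\fg_k$ be a graded Lie algebra whose components and
brackets belong to $\Rep(\GL)$ or to $\Rep(\Sp)$. Let $H_j(\fg)_k$ be the
degree $k$ part of its $j$th Chevalley--Eilenberg homology. We call $\fg$
\emph{Koszul} if $H_j(\fg)_k=0$ for $j\ne k$. Note that $\Phi\fg$ is a graded
Lie algebra in the usual sense.

\begin{proposition}\label{prop:transfer}
Let $\fg$ be Koszul, and let $d\ge0$ and $N\ge1$. Suppose that $R^i\Phi M=0$
whenever $1\le k<N$, $M$ is a composition factor of $\Lambda^k\fg_1$, and
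$i\ge\max(1,k-d)$. Then, for every $k<N$, the object $\fg_k$ is acyclic and
\[
 H_j(\Phi\fg)_k=0\qquad\text{for $j\le d$, $j<k$}.
\]
\end{proposition}

\begin{proof}
We argue by induction on $k$. The case $k=1$ is contained in the hypothesis, so
let $k\ge2$. Set $E_j=(\Lambda^j\fg)_k$ and $A=H_k(\fg)_k$. Since $\fg$ is
Koszul, we have an exact sequence
\begin{equation}\label{eq:resolution}
 0\longrightarrow A\longrightarrow E_k\longrightarrow\cdots
 \longrightarrow E_2\longrightarrow E_1\longrightarrow0,
\end{equation}
where $E_k=\Lambda^k\fg_1$ and $E_1=\fg_k$. As $A$ is a subobject of
$\Lambda^k\fg_1$, the hypothesis gives $R^i\Phi A=0$ for $i\ge\max(1,k-d)$.

For $j\ge2$, the object $E_j$ is a direct summand of a sum of tensor products
of objects $\fg_l$ with $l<k$. It is therefore acyclic. Dimension shifting in
\eqref{eq:resolution} yields
\[
 R^i\Phi\fg_k\simeq R^{i+k-1}\Phi A=0\qquad(i\ge1).
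\]
So $\fg_k$ is acyclic, and \eqref{eq:resolution} is an acyclic resolution of
$A$. Since $\Phi E_j=(\Lambda^j\Phi\fg)_k$, we obtain
$H_j(\Phi\fg)_k\simeq R^{k-j}\Phi A$. This vanishes for $j\le d$, $j<k$.
\end{proof}

\section{The trace map for a pair of free groups}\label{sec:pairs}

In this section we work over $\Z$, in the setting of
Section~\ref{sec:intro-pairs}. We allow $q=0$.

\subsection{Equivariant derivations and their traces}

The group $K_1$ is free on the elements ${}^ax_i=ax_ia^{-1}$ with $a\in Q$.
Hence $L=\bar K_+$ is the free Lie ring on their classes, which we denote in
the same way. Let $T$ be the free product of the rings $\Z[Q]$ and
$\Z\langle x_1,\dots,x_n\rangle$, graded by the number of letters $x_i$. It
contains $L$, and it acts on $L$ by $x_i\cdot w=[x_i,w]$ and $a\cdot w={}^aw$.
For $k\ge1$, the degree $k$ part of $T/[T,T]$ is $C_k$. We write $|c|$ for the
class of $c\in T$.

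Recall from \cite[\S5]{HM} that an element of $\Der_k(\bar K_\bullet)$ consists
of a $1$-cocycle $d_0:Q\to L_k$ and a degree $k$ derivation $d_+$ of $L$ with
\[
 d_+({}^aw)=[d_0(a),{}^aw]+{}^a(d_+w).
\]
Let $\fd_k$ be the subgroup defined by $d_0=0$. It consists of the
$Q$-equivariant derivations of $L$ of degree $k$. For $w\in L$, let $D_i(w)$ be
the equivariant derivation that sends $x_i$ to $w$ and the other $x_l$ to $0$.

Define additive maps $\partial_i:L\to T$ by
\[
 \partial_i({}^ax_l)=\delta_{il}\,a,\qquad
 \partial_i[v,w]=v\,\partial_iw-w\,\partial_iv .
\]
The \emph{trace} $\Tr:\fd_k\to C_k$ is given by $\Tr D_i(w)=|\partial_iw|$. For
$q=0$ this is Satoh's map, up to a sign and the reversal of words. We set
$J_k=\fd_k\cap\bar\tau_k(\bar G_k)$.

The next lemma extends a Jacobian argument that is known for $q=0$; see
\cite{BGLM,Darne,MS}. It needs no relation between $k$ and $n$.

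\begin{lemma}\label{lem:trace}
For all $k\ge1$, the image of $\Tr(J_k)$ in $C'_k$ is zero.
\end{lemma}

\begin{proof}
Let $\hat T$ be the degree completion of $T\otimes\Q$. Define a ring
homomorphism $\theta:\Z[K_0]\to\hat T$ by $\theta(x_i)=\exp(x_i)$ and
$\theta(y_j)=y_j$. We write $O(m)$ for terms of degree at least $m$. If
$u\in K_m$ has class $w\in L_m$, then its Fox derivatives satisfy
\begin{equation}\label{eq:fox}
\begin{gathered}
 \theta(u)=1+w+O(m+1),\\
 \theta(\partial u/\partial x_i)=\partial_iw+O(m),\qquad
 \theta(\partial u/\partial y_j)=O(m).
\end{gathered}
\end{equation}
Indeed, these formulas hold for $u={}^ax_l$ and are stable under products and
inverses. They follow by induction on $m$ from the identity
$\partial[u,v]=(1-uvu^{-1})\partial u+(u-[u,v])\partial v$.

Write an invertible matrix over $\hat T$ as $B=(1+B_+)B_0$, where $B_0$ has
degree $0$ and $B_+=O(1)$. Set
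\[
 \chi(B)=|\operatorname{tr}\log(1+B_+)|\ \in\ \prod_{m\ge1}C_m\otimes\Q .
\]
By the Baker--Campbell--Hausdorff formula and the cyclic invariance of
$|\operatorname{tr}(\cdot)|$, the map $\chi$ is a homomorphism. It vanishes on
elementary matrices. On $1\times1$ matrices we have
$\chi(\pm\theta(x_i))=|x_i|$ and $\chi(\pm\theta(y_j))=0$.

By the chain rule and Nielsen's generating set, the Fox Jacobian matrix $B_f$
of any $f\in\Aut(K_0)$ is a product of elementary matrices and of diagonal
matrices with entries in $\pm K_0$. Hence $\chi(\theta B_f)$ is an integral
combination of the $|x_i|$.

Now let $f\in G_k$ induce a derivation $D\in\fd_k$. Then
$f(z)z^{-1}\in K_{k+1}$ for each of the generators $z=x_i,y_j$. By
\eqref{eq:fox}, we have $\theta B_f=1+O(k)$ and
$\chi(\theta B_f)=\Tr D+O(k+1)$. The lemma follows, since $C_k$ is
torsion-free.
\end{proof}

\subsection{Realization of derivations}

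We use the device of spare generators, as Satoh \cite{Satoh} and Powell
\cite{Powell} do. A \emph{monomial} is an iterated bracket of elements
${}^ax_i$ in $L$, or a product of letters $x_i$ and elements of $Q$ in $T$.

\begin{lemma}\label{lem:moves}
Let $k\ge1$.

\textup{(1)} If $w\in L_{k+1}$ does not involve $x_i$, then $D_i(w)\in J_k$.

\textup{(2)} Let $s\ne t$, $a\in Q$ and $e=D_t({}^ax_s)$. Let $E\in J_k$ be such
that $E(x_t)=0$ and every $E(x_l)$ is linear in $x_t$. Then $[e,E]\in J_k$.
\end{lemma}

\begin{proof}
For (1), lift $w$ to a word $u\in K_{k+1}$ without $x_i$, and use the
automorphism $x_i\mapsto ux_i$. Here and below, the generators that are not
mentioned are fixed.

For (2), the automorphism $x_t\mapsto{}^ax_s\,x_t$ belongs to $G_0$. By the
equivariance of $\bar\tau_\bullet$, it preserves $J_k$. Evaluating on the $x_l$
shows that it transforms $E$ into
\[
 E+[e,E]-D_t\big({}^a(eE(x_s))\big).
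\]
The last term lies in $J_k$ by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
The map $\bar\tau_k$ is injective by \cite[Theorem 6.4]{HM}. We first show that
$\Tr$ induces an isomorphism $\fd_k/J_k\to C'_k$.

If $c\in T_k$ does not involve $x_t$, set $P_t(c)=D_t(c\cdot x_t)$. Then
$\Tr P_t(c)=|c|$. Since $n\ge k+2$, each monomial $c\in T_k$ omits at least two
letters $x_s,x_t$. For any factorization $c=c'c''$ into monomials, we have
\[
 [D_t(c'\cdot x_s),D_s(c''\cdot x_t)]=P_s(c''c')-P_t(c'c'').
\]
This element belongs to $J_k$. We use Lemma~\ref{lem:moves}\,(1) if both
factors have positive degree, and part (2) as well if one of them lies in $Q$.
So $|c|\mapsto P_t(c)$ defines a homomorphism $C_k\to\fd_k/J_k$. For $k=1$ it
kills $|x_l|$, because $P_t(x_l)$ is induced by $x_t\mapsto x_lx_tx_l^{-1}$. We
obtain $\sigma:C'_k\to\fd_k/J_k$, and $\Tr$ is a left inverse of $\sigma$ by
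Lemma~\ref{lem:trace}.

To see that $\sigma$ is onto, we prove $D_i(w)\equiv\sigma|\partial_iw|$ modulo
$J_k$ for every monomial $w\in L_{k+1}$. We use induction on the number $r$ of
occurrences of $x_i$ in $w$. The case $r=0$ is Lemma~\ref{lem:moves}\,(1). For
$r\ge1$, choose a letter $x_t$ absent from $w$, and let $w'$ be obtained from
$w$ by changing one $x_i$ into $x_t$. Set $e=D_t(x_i)$, and let $e$ act also on
$T$ as a derivation. Then
\[
 [e,D_i(w')]=D_i(w)-P_t(\partial_tw'),\qquad
 \partial_iw=\partial_tw'+e(\partial_iw').
\]
If $r=1$, then $\partial_iw'=0$, and we apply Lemma~\ref{lem:moves}\,(2) to
$E=D_i(w')$. If $r\ge2$, choose a letter $x_s$ absent from $w'$; note that
$s\ne i,t$. By induction, $E=D_i(w')-P_s(\partial_iw')$ lies in $J_k$.
Lemma~\ref{lem:moves}\,(2) then gives
\[
 D_i(w)-P_t(\partial_tw')-P_s(e\,\partial_iw')=[e,E]\in J_k ,
\]
as required.

It remains to prove that $\Der_k(\bar K_\bullet)=\fd_k+\bar\tau_k(\bar G_k)$. A
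$1$-cocycle on $Q$ is determined by its values on the $y_l$. So it suffices to
realize the cocycle $y_l\mapsto\delta_{jl}w$, for each $j$ and each monomial
$w\in L_k$. Choose $x_t$ absent from $w$. The automorphism $y_j\mapsto x_ty_j$
acts trivially on $\bar K_0$ and $\bar K_1$, hence lies in $G_1$. The
derivation $d$ that it induces satisfies $d_0(y_l)=\delta_{jl}x_t$.

If $k\ge2$, then $D_t(w)\in J_{k-1}$. By \cite[Theorem 5.2]{HM}, the cocycle of
$[D_t(w),d]$ is $D_t(w)\circ d_0$, which is the desired one. If $k=1$, then
$w={}^ax_s$ with $s\ne t$. In this case we take ${}^fd-d$, where $f$ is the
automorphism $x_t\mapsto{}^ax_s\,x_t$.
\end{proof}

\section{The lower central series of a free group}\label{sec:free}

Here we take $q=0$ and prove Theorem~\ref{thm:free}. Statements over $\Q$ may
be checked after extending scalars to $\CC$.

\subsection{The homology of trace-free derivations}

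Let $\fs'(n)$ be the kernel of $\Tr$ on $\Der_+(\Lie(\CC^n))$. Let $\fs(n)$ be
the sum of $\fs'(n)$ and all derivations of degree $1$. We have
\[
 \Tr[D,E]=D\Tr E-E\Tr D
\]
(see \cite{Powell}), and derivations of positive degree annihilate $C_1$. Hence
$\fs(n)$ is a Lie algebra. Moreover $\fs'(n)$ is an ideal in it, and the
quotient $\mathfrak a$ is abelian and concentrated in degree $1$.

Dotsenko \cite{Dot} proved that the positive-degree divergence-free derivations
of the free algebra of rank $n$ over a wheeled Koszul operad form a Lie algebra
which is Koszul in degrees less than $n/3$. The Lie operad is wheeled Koszul
\cite{Mer,MMS}. Thus
\begin{equation}\label{eq:dotsenko}
 H_j(\fs'(n))_k=0\qquad\text{for $j\ne k$ and $k<n/3$}.
\end{equation}

\begin{theorem}\label{thm:homology}
Let $d\ge0$, $n\ge3d+2$ and $2\le k<\nu(n,d)$. Then
$\Tr:\Der_k(\Lie(\CC^n))\to C_k\otimes\CC$ is surjective, and
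$H_j(\fs(n))_k=0$ for $j\le d$, $j<k$.
\end{theorem}

\begin{proof}
The bracket of derivations and the trace are composed of permutations and
contractions of tensors. So they are defined in $\Rep(\GL)$. Set
$\fs_1=V_*\otimes\Lambda^2V$, and define $\fs_k$ for $k\ge2$ by the sequence
\begin{equation}\label{eq:sk}
 0\longrightarrow\fs_k\longrightarrow V_*\otimes\Lie_{k+1}(V)
 \overset{\Tr}{\longrightarrow}(V^{\otimes k})_{\Z/k}\longrightarrow0 .
\end{equation}
It is exact on the right because $\Tr$ is onto in large rank. By left
exactness, $\Phi_n\fs=\fs(n)$ for every $n$. In particular $\fs$ is closed
under the bracket.

The Hochschild--Serre spectral sequence of the ideal $\fs'(n)\subset\fs(n)$
consists of subquotients of $\Lambda^a\mathfrak a\otimes H_b(\fs'(n))$. Hence
\eqref{eq:dotsenko} holds for $\fs(n)$ as well. Letting $n$ be large, we see
that $\fs$ is Koszul.

Now fix $n\ge3d+2$. By Proposition~\ref{prop:gl}, we may apply
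Proposition~\ref{prop:transfer} to $\fs$ with $N=\nu(n,d)$. This gives the
vanishing of homology. It also gives $R^1\Phi_n\fs_k=0$, so that \eqref{eq:sk}
stays exact under $\Phi_n$.
\end{proof}

\subsection{The Johnson image and the Andreadakis equality}

We recall two facts in low degree; see \cite[\S2]{Kuno}. First, $\tau_1$
identifies the abelianization of $\IA_n$ with $\Der_1(\Lie(H))$. Second,
$\Gamma_3\IA_n$ has finite index in $G_3$, by Pettet \cite{Pettet}.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $\mathfrak f$ be the free Lie algebra on $\fs(n)_1$. By the first fact and
Lemma~\ref{lem:trace}, we have morphisms of graded Lie algebras
\begin{equation}\label{eq:chain}
 \mathfrak f\twoheadrightarrow\gr(\Gamma_+\IA_n)\otimes\CC
 \longrightarrow\bar G_+\otimes\CC\hookrightarrow\fs(n).
\end{equation}

Let $n\ge5$, and apply Theorem~\ref{thm:homology} with $d=1$. Since
$H_1(\fs(n))_k=0$ for $2\le k<\nu(n,1)$, the composite \eqref{eq:chain} is onto
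in these degrees. So the middle map is onto and the last map is bijective
there. The trace is onto as well, and $\bar G_k$ is finitely generated. This
proves (1).

Let $n\ge8$, and apply the theorem with $d=2$. Let $\mathfrak r$ be the kernel
of $\mathfrak f\to\fs(n)$. In degrees less than $\nu(n,2)$ this map is onto,
and Hopf's formula identifies $\mathfrak r/[\mathfrak f,\mathfrak r]$ with
$H_2(\fs(n))$. Hence, in these degrees, the ideal $\mathfrak r$ is generated by
$\mathfrak r_2$. By the second fact, the middle map of \eqref{eq:chain} is
injective in degree $2$, so the first map kills $\mathfrak r_2$. Therefore the
middle map is bijective in all degrees $k<\nu(n,2)$.

Write $\Gamma_k=\Gamma_k\IA_n$. For such $k$, the group
$(\Gamma_k\cap G_{k+1})/\Gamma_{k+1}$ is thus a finitely generated abelian
torsion group, hence finite. It is the kernel of
$G_{k+1}/\Gamma_{k+1}\to G_k/\Gamma_k$. Since $G_1=\Gamma_1$, induction on $k$
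shows that $G_{k+1}/\Gamma_{k+1}$ is finite.
\end{proof}

\section{The mapping class group}\label{sec:mcg}

In this last section we apply the same method in $\Rep(\Sp)$.

\subsection{The Torelli Lie algebra}

The Lie algebra $\fh(g)$ of positive-degree symplectic derivations of
$\Lie(\CC^{2g})$ has components
\[
 \fh(g)_k=\ker\big([\cdot,\cdot]:\CC^{2g}\otimes\Lie_{k+1}(\CC^{2g})
 \longrightarrow\Lie_{k+2}(\CC^{2g})\big),
\]
and $\fh(g)_1\simeq\Lambda^3\CC^{2g}$. Let $\fu(g)$ be the quotient of the free
Lie algebra on $\fh(g)_1$ by the ideal generated by the kernel of the bracket
$\Lambda^2\fh(g)_1\to\fh(g)_2$. Let $\iota_g:\fu(g)\to\fh(g)$ be the canonical
morphism. We use the following three results.

\begin{enumerate}
\item[(a)] For $g\ge4$, the Lie algebra $\gr(\Gamma_+\mathcal I)\otimes\CC$ is
a central extension of $\fu(g)$ by a line in degree $2$. Its Johnson morphism
is the projection followed by $\iota_g$. This is due to Hain; see \cite{Hain}
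and \cite[\S7.2, Theorem 8.2]{Hain2}.
\item[(b)] For each $k$ and all large $g$, we have $H_j(\fu(g))_k=0$ for
$j\ne k$. See Felder, Naef and Willwacher \cite{FNW}, and also \cite{KRW}.
\item[(c)] The map $\iota_g$ is injective in degree $k$ if $g\ge3k$
\cite[Theorem 1]{NW}.
\end{enumerate}

\subsection{Injectivity of the Johnson morphism}

\begin{proof}[Proof of Theorem \ref{thm:mcg}]
Replacing $\CC^{2g}$ by $V$ in the above definitions gives a morphism
$\iota:\fu\to\fh$ of graded Lie algebras in $\Rep(\Sp)$, with
$\fu_1=\Lambda^3V$. By left exactness, $\Phi_g\fh=\fh(g)$ for every $g$. In any
bounded range of degrees, we also have $\Phi_g\fu=\fu(g)$ for all large $g$.
Hence $\fu$ is Koszul by (b), and $\iota$ is a monomorphism by (c).

Now fix $g\ge11$. Since $\Phi_g$ is left exact, $\Phi_g\fu$ is a graded Lie
subalgebra of $\fh(g)$ containing $\fh(g)_1$. Apply Propositions \ref{prop:sp}
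and \ref{prop:transfer} with $d=2$ and $N=4g-4$. In degrees at most $4g-5$, we
find that $H_1(\Phi_g\fu)$ is concentrated in degree $1$ and $H_2(\Phi_g\fu)$
in degree $2$. In this range, $\Phi_g\fu$ is therefore generated by $\fh(g)_1$,
subject only to its quadratic relations.

These relations form the kernel of $\Lambda^2\fh(g)_1\to\fh(g)_2$, so they are
the defining relations of $\fu(g)$. Thus $\iota_g$ maps $\fu(g)_k$
isomorphically onto $\Phi_g\fu_k\subset\fh(g)_k$ for $k\le4g-5$. We conclude
by (a).
\end{proof}

\begin{remark}
For $g\ge11$ and $k\le4g-5$, the proof shows that $\fu_k$ is acyclic. Hence, in
the representation ring of $\Sp_{2g}$,
\[
 [\iota_g(\fu(g)_k)]=\sum_\alpha[\fu_k:V_\alpha]
 \sum_{i\ge0}(-1)^i[R^i\Phi_gV_\alpha].
\]
The numbers $[\fu_k:V_\alpha]$ are the stable multiplicities, which are
computed in \cite{GG,NW}. So the rule (Sp) gives the decomposition of the
Johnson image throughout this range.
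\end{remark}

\end{document}
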